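\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=23mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\db}{\mathbf{db}}

\title{Independent sets in degree-bounded graphs via switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary family of graphs is called \emph{degree-bounded} if, for each $t$, its members without a $K_{t,t}$ subgraph have bounded average degree. Tomon recently established two properties of all such families.
\begin{enumerate}
\item Bipartite members $(A,B;E)$ of density bounded away from $1$ contain sets $X\subset A$ and $Y\subset B$, joined by no edge, with $|X||Y|\geq (|A||B|)^{1-o(1)}$.
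\item Members with $n$ vertices and bounded clique number are $n^{o(1)}$-colorable.
\end{enumerate}
We give a short proof of both theorems from the same two lemmas. It needs no linear programming, no regularity lemma, and no iterated passage to subgraphs.
\end{abstract}

\section{Introduction}

Call a family of graphs \emph{hereditary} if it contains all induced subgraphs of its members. Such a family is \emph{degree-bounded} if, for each $t$, the members that have no $K_{t,t}$ subgraph have bounded average degree. For instance, this holds if we forbid a tree \cite{KP}, or all subdivisions of a given graph \cite{KO}, as induced subgraphs. Many further examples are collected in \cite{DM}.

Following Tomon \cite{Tomon}, we write $\db(G)$ for the largest average degree among the induced subgraphs of $G$ with no $C_4$ subgraph. By work of McCarty \cite{MC} and of Kwan, Letzter, Sudakov, and Tran \cite{KLST}, the degree-bounded families are exactly the hereditary families on which $\db$ is bounded. The purpose of this note is to give simpler proofs of the two main theorems of \cite{Tomon}, which are stated in terms of this parameter.

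\subsection{Anticomplete pairs}

Two disjoint vertex sets form an \emph{anticomplete pair} if no edge joins them. Scott, Seymour, and Spirkl \cite{SSS} showed that a bipartite graph of density bounded away from $1$ with no induced copy of a fixed tree has an anticomplete pair covering a positive fraction of each vertex class. Tomon showed by a construction that this fails for general degree-bounded families, but that it fails only by a subpolynomial factor.

\begin{theorem}[{\cite[Theorem 1.1]{Tomon}}]\label{thm:pairs}
For a fixed integer $k\geq 2$ and fixed $\gamma>0$, every bipartite graph $G=(A,B;E)$ with $\db(G)\leq k$ and $|E|\leq(1-\gamma)|A||B|$ has an anticomplete pair $X\subset A$, $Y\subset B$ satisfying
$$|X||Y|\geq (|A||B|)^{1-o(1)}\qquad\text{as }|A||B|\to\infty.$$
\end{theorem}

We prove Theorem \ref{thm:pairs} in Section \ref{sect:pairs}.

\subsection{Chromatic number}

The triangle-free members of a degree-bounded family can have unbounded chromatic number \cite{Pawlik}. However, Nguyen, Scott, and Seymour \cite{NSS1,NSS2} showed that in the two examples above, $n^{o(1)}$ colors suffice for $n$-vertex members of bounded clique number. Tomon extended this to all degree-bounded families, which settled a problem of Du and McCarty \cite[Problem 3.9]{DM}.

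\begin{theorem}[{\cite[Theorem 1.3]{Tomon}}]\label{thm:color}
For fixed positive integers $r$ and $k$, every $K_r$-free graph $G$ on $n$ vertices with $\db(G)\leq k$ satisfies $\chi(G)=n^{o(1)}$.
\end{theorem}

We prove Theorem \ref{thm:color} in Section \ref{sect:color}, which does not depend on Section \ref{sect:pairs}.

\section{Proof overview}

\noindent\textbf{Outline of the proofs.} We describe the argument for Theorem \ref{thm:color}; the bipartite case is parallel. Take a large constant $M$, and pass to a vertex set $W$ maximizing $|W|^M/(e(W)+1)$. This set is large, and we claim that it is independent. Otherwise, let $D\geq 1$ be its maximum degree. Maximality forces every set of $u|W|$ vertices in $W$ to span at least $u^MD|W|/M-1$ edges. We reach a contradiction using two lemmas.
\begin{enumerate}
\item There is a sparse family $\cH$ of independent sets such that each induced $K_{1,k}$ contains one of them (Lemma \ref{lemma:stars}).
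\item Let $R$ be a random set of density $q\approx 1/D$. Roughly speaking, let $U_i$ consist of the vertices that have $i$ neighbors in $R$ and are not obstructed by $\cH$. If $xy$ is an edge inside $U_i$, then inserting $x$ into $R$ moves $y$ to $U_{i+1}$. Hence $q\,\EE e(U_i)\leq (i+1)\EE|U_{i+1}|$ (Lemma \ref{lemma:switch}).
\end{enumerate}
Since $U_0$ is large, it spans many edges, so $U_1$ is large, and so on. But $U_t$ is always empty for a suitable constant $t$, because $R$ together with a vertex of $U_t$ would contain an unobstructed induced $K_{1,k}$.

\medskip
\noindent\textbf{Relation to earlier work.} Lemma \ref{lemma:stars} is a common version of Lemmas 5.4 and 6.4 in \cite{Tomon}. The idea of such a family $\cH$, the degree thresholds and random color classes in its proof, and the induction on $r$ are all Tomon's. He obtains $\cH$ from linear programming duality, followed by rounding and several rounds of sampling and deletion. We take the saturated sets of a maximal family, as Morris and Saxton \cite{MS} do for balanced supersaturation, and then one union bound is enough.

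The main change is in how $\cH$ is used. In \cite{Tomon}, its edges are shortened step by step along a sequence of induced subgraphs. Each subgraph has to be regularized, and the process restarts whenever the maximum degree drops too much. This is carried out separately for each theorem. We replace all of it by Lemma \ref{lemma:switch}, in which the graph and $\cH$ stay fixed. The double counting in that lemma is of the same kind as in the sampling lemma of G\"artner and Welzl \cite{GW}. Optimizing a ratio of size to density is a standard device, and here it plays the role of the iterative sparsification in \cite{NSS1}.

\section{Preliminaries}

\noindent\textbf{Notation.} We write $N(x)$ for the neighborhood of $x$, $e(U)$ for the number of edges inside $U$, and $e(X,Y)$ for the number of adjacent pairs in $X\times Y$. Logarithms are natural. Note that passing to an induced subgraph cannot increase $\db$.

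\medskip
\noindent\textbf{Standard tools.} Besides Ramsey's theorem and Jensen's inequality $\EE Z^M\geq(\EE Z)^M$ for $Z\geq0$, we use only the Sauer--Shelah lemma \cite{Sauer,Shelah}. A set family \emph{shatters} $Z$ if every subset of $Z$ is the intersection of $Z$ with a member of the family. The lemma implies that a family of subsets of an $s$-element set that shatters no $d$-element set has at most $(s+1)^d$ members.

\section{Stars and switching}\label{sect:lemmas}

Throughout this section, $k\geq 2$ and $K\geq1$ are integers, and $G$ is a graph with $\db(G)\leq k$ in which every neighborhood is $K$-colorable. We treat two settings at once: either $A=B=V(G)$, or $G$ is bipartite with classes $A$ and $B$. Let $D\geq1$ be the largest degree of a vertex in $B$. In both settings, every vertex has at most $D$ neighbors in $A$. Put
$$C=2^{k+4},\qquad c=\frac{1}{k(2C)^k},\qquad q=\frac{c}{K^kD}.$$
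A \emph{star} is a pair $(y,F)$, where $y\in B$ is the \emph{center}, and the set of \emph{leaves} $F\subset N(y)$ is independent and has size $k$.

\begin{lemma}\label{lemma:stars}
There is a family $\cH$ of nonempty independent sets of size at most $k$ such that $F\cup\{y\}$ contains a member of $\cH$ for every star $(y,F)$, and
\begin{equation}\label{eq:sparse}
\sum_{T\in\cH}|T|\,q^{|T|-1}\leq \frac{|A|}{4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $L=(CK)^kD^{k-1}/4$, which is a positive integer. Choose a maximal family $\cF$ of stars such that
\begin{itemize}
\item[(a)] each vertex $y$ is the center of at most $L$ stars of $\cF$;
\item[(b)] each set $T$ with $2\leq|T|\leq k$ lies in the leaf set of at most $D^{k-|T|}$ stars of $\cF$.
\end{itemize}
Let $\cH$ consist of the singletons $\{y\}$ with equality in (a) and the sets $T$ with equality in (b). These sets are independent. The leaf set of a star in $\cF$ is itself in $\cH$, and a star outside $\cF$ contains a member of $\cH$ by maximality. To prove \eqref{eq:sparse}, we bound $|\cF|$.

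Fix a proper $K$-coloring of each neighborhood. Every $x\in A$ joins a set $S$ with probability $p=1/(CD)$, and picks one of the $K$ (possibly empty) color classes $J_x$ of $N(x)$ uniformly at random. All these choices are independent. A star $(y,F)\in\cF$ is \emph{active} if $F\subset S$ and $y\in J_x$ for all $x\in F$. This has probability $(p/K)^k=1/(4DL)$. An active star $(y,F)$ is \emph{good} if none of the following events occurs. With each event, we bound its probability conditional on $(y,F)$ being active.
\begin{itemize}
\item[(i)] \emph{Some vertex of $S\setminus F$ has a neighbor in $F\cup\{y\}$.} The probability is at most $(k+1)Dp$.

\item[(ii)] \emph{Another active star $(y',F')$ has $|F\cap F'|\geq2$.} By (b), $T=F\cap F'$ is a proper subset of $F$, and each such $T$ contributes at most $D^{k-|T|}p^{k-|T|}\leq Dp$. The total is at most $(2^k-k-2)Dp$.

\item[(iii)] \emph{Some active star $(y',F')$ has $y'$ adjacent to $y$.} By (a), there are at most $DL$ candidates. A candidate with a leaf $x\in F$ cannot be active, as the independent set $J_x$ contains $y$. Every other candidate is active with probability $1/(4DL)$. The total is at most $1/4$.
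\end{itemize}
As $2^kDp+1/4<1/2$, each star of $\cF$ is good with probability at least $1/(8DL)$.

Suppose that there are $g$ good stars, and consider the subgraph induced by their vertices. By (i), the leaves form an independent set, the centers lie outside $S$, and $N(y)\cap S=F$ for every good star $(y,F)$. In particular, the centers are distinct. They form an independent set by (iii), and no two of them have two common neighbors in $S$ by (ii). So this induced subgraph is $C_4$-free, with $kg$ edges and at most $g+|S|$ vertices. Now $\db(G)\leq k$ gives $2kg\leq k(g+|S|)$, that is, $g\leq|S|$. Taking expectations,
$$|\cF|\leq 8DL\cdot p|A|\leq L|A|/8.$$
Therefore $\cH$ has at most $|\cF|/L\leq|A|/8$ singletons. For $2\leq h\leq k$, the number of its members of size $h$ is at most
$$\binom kh\frac{|\cF|}{D^{k-h}}\leq\binom kh(CK)^kD^{h-1}\frac{|A|}{32}.$$
Since $qD\leq1$, the members of size at least $2$ contribute at most $k2^k(CK)^kqD|A|/32=|A|/32$ to the sum in \eqref{eq:sparse}.
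\end{proof}

Fix such a family $\cH$.

\begin{definition}
For $R\subset A$ and an integer $i\geq0$, let
\begin{align*}
X(R)&=\{x\in A\setminus R:\ \text{no }T\in\cH\text{ satisfies }x\in T\subset R\cup\{x\}\},\\
Y_i(R)&=\{y\in B:\ |N(y)\cap R|=i,\text{ and }(N(y)\cap R)\cup\{y\}\text{ contains no member of }\cH\},\\
U_i(R)&=X(R)\cap Y_i(R).
\end{align*}
We write $X,Y_i,U_i$ for these sets when $R$ contains each vertex of $A$ independently with probability $q$.
\end{definition}

\begin{lemma}\label{lemma:switch}
For every $i\geq 0$,
$$q\,\EE e(X,Y_i)\leq(i+1)\,\EE|Y_{i+1}|\qquad\text{and}\qquad q\,\EE e(U_i)\leq(i+1)\,\EE|U_{i+1}|.$$
\end{lemma}

\begin{proof}
Let $x\in X(R)$ and $y\in Y_i(R)$ be adjacent, and put $R'=R\cup\{x\}$. No member of $\cH$ contains both $x$ and $y$, since its members are independent. As $x\in X(R)$, it follows that no member of $\cH$ inside $R'\cup\{y\}$ contains $x$. Hence $y\in Y_{i+1}(R')$, and if $y\in X(R)$, then also $y\in X(R')$.

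On sets avoiding $x$, the map $R\mapsto R'$ is injective and multiplies probabilities by $q/(1-q)\geq q$. So for all $y\in B$ and $x\in N(y)$,
$$q\,\PP(x\in X,\ y\in Y_i)\leq\PP(x\in R,\ y\in Y_{i+1})\quad\text{and}\quad q\,\PP(x,y\in U_i)\leq\PP(x\in R,\ y\in U_{i+1}).$$
Sum over $x$ and $y$, and use that each vertex of $Y_{i+1}$ has exactly $i+1$ neighbors in $R$.
\end{proof}

\section{Anticomplete pairs in bipartite graphs}\label{sect:pairs}

We first prove Theorem \ref{thm:pairs} for graphs of small constant density.

\begin{lemma}\label{lemma:sparse_pairs}
For all integers $k,M\geq2$, there exist $\delta\in(0,1)$ and $n_0$ with the following property. If $G=(A,B;E)$ satisfies $\db(G)\leq k$, $|A||B|\geq n_0$ and $|E|+1\leq\delta|A||B|$, then it has an anticomplete pair $A'\subset A$, $B'\subset B$ with $|A'||B'|\geq(|A||B|)^{1-1/M}$.
\end{lemma}

\begin{proof}
With $c$ as in Section \ref{sect:lemmas}, define a decreasing sequence and the two constants by
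$$v_0=\frac12,\qquad v_{i+1}=\frac{c\,(v_i/4)^M}{2kM},\qquad \delta=\frac{v_{k-1}}{2kM},\qquad n_0=v_k^{-4}.$$
Choose $A'\subset A$ and $B'\subset B$ maximizing $(ab)^M/w$, where $a=|A'|$, $b=|B'|$ and $w=e(A',B')+1$. By symmetry, assume that $a\leq b$. Comparing with the pair $(A,B)$, we get
$$1\leq w\leq\delta|A||B|\left(\frac{ab}{|A||B|}\right)^M\leq\delta ab.$$
In particular, $ab\geq(|A||B|)^{1-1/M}$, and so $b\geq n_0^{1/4}=1/v_k$. It remains to show that $(A',B')$ is anticomplete.

Suppose not, and from now on work in the subgraph induced by $A'\cup B'$. By maximality,
\begin{equation}\label{eq:bip_dense}
e(P,Q)+1\geq w\left(\frac{|P||Q|}{ab}\right)^M\qquad\text{for all }P\subset A',\ Q\subset B'.
\end{equation}
Apply this with a single vertex omitted, and use $(1-z)^M\geq1-Mz$. We find that degrees in $A'$ are at most $Mw/a\leq\delta Mb$, and that the largest degree $D$ in $B'$ is at most $Mw/b$.

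Apply Section \ref{sect:lemmas} with classes $A',B'$ and $K=1$, and let $u_i=\EE|Y_i|/b$. Any $k$ neighbors of a vertex of $B'$ form a star with it, so $u_k=0$. We obtain a contradiction by showing that $u_i\geq v_i$ for $i=0,\dots,k$. By \eqref{eq:sparse}, $\cH$ has at most $a/4\leq b/4$ singletons, so $u_0\geq 3/4-qD\geq v_0$. Now let $i<k$, and assume that $u_i\geq v_i$.

We need $X$ and $Y_i$ to be large simultaneously. A vertex $x\in A'$ lies outside $X$ only if $R$ contains $\{x\}$ or one of the sets $T\setminus\{x\}$ with $x\in T\in\cH$. List these sets $Z$ for all $x\in A'$, with repetitions. By \eqref{eq:sparse}, we have $\sum_Z\PP(Z\subset R)\leq qa+a/4\leq a/2$. The event $y\in Y_i$ depends only on $N(y)\cap R$. So for each $Z$, it is independent of the event $Z\subset R$ for all but at most $k\delta Mb\leq u_ib/2$ vertices $y$. Hence
$$\EE\big(|A'\setminus X||Y_i|\big)\leq\sum_Z\sum_{y\in B'}\PP(Z\subset R,\ y\in Y_i)\leq\frac a2\left(u_ib+\frac{u_ib}2\right),$$
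which gives $\EE(|X||Y_i|)\geq u_iab/4$. By Lemma \ref{lemma:switch}, \eqref{eq:bip_dense} and Jensen's inequality,
$$u_{i+1}\geq\frac{q}{kb}\,\EE e(X,Y_i)\geq\frac{c}{kDb}\left(\frac{Db}{M}\Big(\frac{v_i}{4}\Big)^M-1\right)\geq2v_{i+1}-\frac1b\geq v_{i+1},$$
as required.
\end{proof}

As in \cite{Tomon}, we reduce to small density using VC-dimension. In place of the ultra-strong regularity lemma used there, the packing argument of Dudley \cite{Dudley} suffices, and we include it in the proof.

\begin{lemma}\label{lemma:sparsify}
Let $k\geq2$, $\gamma,\delta\in(0,1]$, $d=k^{k+1}$ and $\eta=\frac{\gamma^2}{4}\big(\frac{\gamma\delta}{12d}\big)^{2d}$. If $G=(A,B;E)$ satisfies $\db(G)\leq k$ and $|E|\leq(1-\gamma)|A||B|$, then there are $A_0\subset A$ and $B_0\subset B$ with $|A_0||B_0|\geq\eta|A||B|$ and $e(A_0,B_0)\leq\delta|A_0||B_0|$.
\end{lemma}

\begin{proof}
The neighborhoods of the vertices in $B$ shatter no $d$-element set. Otherwise, $G$ has an induced copy of the incidence graph of the points and axis-parallel lines of the grid $\{1,\dots,k\}^{k+1}$. This graph is $C_4$-free, and its points have degree $k+1$ while its lines have degree $k$, contrary to $\db(G)\leq k$.

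Let $B_1$ be the set of vertices in $B$ with at least $\gamma|A|/2$ non-neighbors in $A$. Counting non-edges gives $|B_1|\geq\gamma|B|/2$. Put $\eps=\gamma\delta/2$, and take a maximal set of vertices $y_1,\dots,y_m\in B_1$ whose neighborhoods pairwise differ in more than $\eps|A|$ vertices. Draw $s=\lceil(2/\eps)\log m\rceil$ vertices of $A$ independently and uniformly. As $\binom m2(1-\eps)^s<1$, for some outcome the sets $N(y_j)$ have distinct intersections with the sample. The Sauer--Shelah lemma and the inequality $\log m\leq 2dm^{1/(2d)}$ give
$$m\leq(s+1)^d\leq(6d/\eps)^d\sqrt m,\qquad\text{so}\qquad m\leq(6d/\eps)^{2d}.$$
By maximality, there are an index $j$ and a set $B_0\subset B_1$ of size at least $|B_1|/m$ such that $N(y)$ differs from $N(y_j)$ in at most $\eps|A|$ vertices for all $y\in B_0$. Let $A_0=A\setminus N(y_j)$. Then $|A_0|\geq\gamma|A|/2$, and each vertex of $B_0$ has at most $\eps|A|\leq\delta|A_0|$ neighbors in $A_0$.
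\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Fix $M\geq2$, take $\delta$ and $n_0$ from Lemma \ref{lemma:sparse_pairs}, and apply Lemma \ref{lemma:sparsify} with $\delta/2$ in place of $\delta$. Once $\eta|A||B|\geq\max\{n_0,2/\delta\}$, Lemma \ref{lemma:sparse_pairs} applies to the subgraph induced by $A_0\cup B_0$. It yields an anticomplete pair whose sizes have product at least $(\eta|A||B|)^{1-1/M}$. The theorem follows, since $M$ is arbitrary and $\eta$ depends only on $k,\gamma,M$.
\end{proof}

\section{Coloring graphs of bounded clique number}\label{sect:color}

The same argument, with $U_i$ in place of the pair $(X,Y_i)$, produces large independent sets.

\begin{lemma}\label{lemma:independent}
For all integers $k,r\geq2$, there exist positive integers $t$ and $C'$ with the following property. Let $M\geq4$, $K\geq2$ and $n\geq K^{C'M^t}$ be integers. If $G$ is a $K_r$-free graph on $n$ vertices with $\db(G)\leq k$ and every neighborhood is $K$-colorable, then $G$ has an independent set of size at least $n^{1-2/M}$.
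\end{lemma}

\begin{proof}
By Ramsey's theorem, choose $t$ so that every $K_r$-free graph on $t$ vertices has an independent set of size $k$. With $c$ as in Section \ref{sect:lemmas}, define a decreasing sequence by
$$v_0=\frac12,\qquad v_{i+1}=\frac{c\,v_i^M}{2tMK^k}.$$
Then $\log(1/v_t)=O_{k,r}(M^t\log K)$, so a suitable $C'$ ensures that $\sqrt n\geq1/v_t$.

Choose $W\subset V(G)$ maximizing $m^M/w$, where $m=|W|$ and $w=e(W)+1$. Comparing with $V(G)$ gives $m^M\geq n^{M-2}$, so $m\geq n^{1-2/M}\geq1/v_t$. We show that $W$ is independent.

Suppose not. Work in $G[W]$, and let $D\geq1$ be its maximum degree. By maximality,
\begin{equation}\label{eq:dense}
e(U)+1\geq w\,(|U|/m)^M\qquad\text{for all }U\subset W.
\end{equation}
Omitting a vertex of degree $D$ gives $w-D\geq w(1-M/m)$, that is, $w\geq Dm/M$.

Apply Section \ref{sect:lemmas} with $A=B=W$, and let $u_i=\EE|U_i|/m$. Among any $t$ neighbors of a vertex, some $k$ form a star with it, so $u_t=0$. On the other hand, \eqref{eq:sparse} gives $\EE|W\setminus X|\leq qm+m/4$, and every vertex of $X$ with no neighbor in $R$ belongs to $U_0$. Thus $u_0\geq3/4-q-qD\geq v_0$. If $i<t$ and $u_i\geq v_i$, then Lemma \ref{lemma:switch}, \eqref{eq:dense} and Jensen's inequality give
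$$u_{i+1}\geq\frac{q}{tm}\,\EE e(U_i)\geq\frac{c}{tK^kDm}\left(\frac{Dm}{M}v_i^M-1\right)\geq2v_{i+1}-\frac1m\geq v_{i+1}.$$
Hence $u_t\geq v_t>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:color}]
We may assume that $k\geq2$. We use induction on $r$, noting that $G$ has no edges if $r\leq2$. For $r\geq3$, the neighborhoods in $G$ are $K_{r-1}$-free, so they are all $K$-colorable for some integer $K\geq2$ with $K=n^{o(1)}$. Fix $M\geq4$. While at least $K^{C'M^t}$ vertices are uncolored, Lemma \ref{lemma:independent} lets us give one new color to at least an $n^{-2/M}$ fraction of them. The vertices left at the end receive a color each. Therefore
\begin{equation}\label{eq:chi}
\chi(G)\leq\lceil n^{2/M}\log n\rceil+K^{C'M^t}\leq n^{2/M+o(1)},
\end{equation}
and $M$ is arbitrary.
\end{proof}

\section{Concluding remarks}

Letting $M$ grow also recovers the quantitative bounds stated at the end of \cite{Tomon}. In Section \ref{sect:pairs}, we have $\log(1/v_i)=O_k(M^i)$. So $\log(1/\delta)$ and $\log(1/\eta)$ are $O_{k,\gamma}(M^{k-1})$, and $\log n_0=O_k(M^k)$. Write $n=|A||B|$, and let $M$ be the integer part of a small constant multiple of $(\log n)^{1/k}$. Then Theorem \ref{thm:pairs} holds with
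$$|X||Y|\geq n\exp\big(-O_{k,\gamma}((\log n)^{1-1/k})\big).$$
This slightly improves the exponent $1-1/(2k)$ given in \cite{Tomon}.

For Theorem \ref{thm:color}, suppose that $\log K=O((\log n)^{1-\beta})$ with $0<\beta\leq1$; for $r=3$ we can take $\beta=1$. Choosing $M=\lceil(\log n)^{\beta/(t+1)}\rceil$ in the first inequality of \eqref{eq:chi} gives $\log\chi(G)=O((\log n)^{1-\beta/(t+1)})$. By induction on $r$, we get
$$\chi(G)\leq\exp\big(O_{k,r}((\log n)^{1-b})\big)\qquad\text{for some }b=b(k,r)>0.$$

\section*{AI declaration}

This note, including its proofs, was produced by an AI language model working from \cite{Tomon}.

\end{document}
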